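\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\bS}{\mathbf S}
\newcommand{\ii}{\mathrm i}
\newcommand{\unit}{(\mathrm{unit})}

\begin{document}

\title[Configuration spaces of tori and of higher genus curves]
{Holomorphic maps between configuration spaces\\
of tori and of higher genus curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ and $Y$ be compact Riemann surfaces, $Y$ of positive genus,
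and let $\cC^n(X)$ be the space of $n$ point subsets of $X$.
We prove that for $n\ge3$ and arbitrary $m$ a holomorphic map
$F\colon\cC^n(X)\to\cC^m(Y)$ either takes values in a single orbit of
$\Aut Y$ or has the form $F(Q)=\pi^{-1}(T(Q)Q)$, where
$\pi\colon Y\to X$ is an unbranched covering and
$T\colon\cC^n(X)\to\Aut X$ is holomorphic. This extends Feler's theorem,
in which $X=Y$ is a torus and $m=n>4$. For tori the bound $n\ge3$ is sharp.
For all other pairs $X,Y$ the result holds for $n=2$ as well.
In particular, it answers a question of Chen and Salter.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Our subject is the classification of holomorphic maps between
non-ordered configuration spaces when the numbers of points in the source
and in the target are unrelated.

\subsection{Configuration spaces}
For a Riemann surface $X$, let $\cC^n(X)$ be the complex manifold of all
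subsets $Q\subset X$ with $n$ elements. Two kinds of holomorphic maps
$F\colon\cC^n(X)\to\cC^m(Y)$ are easy to produce. One may move a fixed
configuration by automorphisms of $Y$; a map whose image lies in one orbit
of $\Aut Y$ is called {\em orbit-like}. Or one may take an unbranched
holomorphic covering $\pi\colon Y\to X$ of degree $m/n$ and a holomorphic
map $T\colon\cC^n(X)\to\Aut X$, and put
\begin{equation}\label{eq:covering}
F(Q)=\pi^{-1}\bigl(T(Q)Q\bigr).
\end{equation}
We say that such a map is {\em of covering type}. For $X=Y$ and $m=n$
these are the {\em tame} maps of \cite{Lin,Feler}. A map is called
{\em abelian} if the induced homomorphism of fundamental groups has
abelian image.

For $n>4$, the self-maps of $\cC^n(\C)$ and $\cC^n(\mathbb{CP}^1)$ were
classified by V.~Lin \cite{Lin}. Y.~Feler \cite{Feler} proved that if $X$
is a torus and $n>4$, then a holomorphic self-map of $\cC^n(X)$ is
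orbit-like when it is abelian and tame when it is not. For $n=3,4$ he
showed that automorphisms are tame.

Maps that change the number of points have been studied mostly in the plane.
L.~Chen and N.~Salter \cite{CS} classified holomorphic maps
$\cC^n(\C)\to\cC^m(\C)$ for $n\ge5$ and $m\le2n$, and P.~Huxford and
J.~Schillewaert \cite{HS} did so for $m,n\in\{3,4\}$. Recently R.~De~Pool,
P.~Huxford, D.~Minahan and J.~Schillewaert \cite{DHMS} settled the planar
problem for $n\ge5$ and all $m$. In positive genus, Chen and Salter treated
the {\em ordered} configuration spaces. For the non-ordered ones they
pointed out the maps $Q\mapsto\pi^{-1}(Q)$ and asked whether in genus
at least $2$ every holomorphic map arises in this way
(see the introduction to \cite{CS}). To our knowledge this question,
as well as the classification for tori and general $m$, has remained open.

Our main result deals with both.

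\begin{Theorem}\label{thm:main}
Let $X$ and $Y$ be compact connected Riemann surfaces, $Y$ of positive
genus, and let $n\ge2$, $m\ge1$. If both $X$ and $Y$ are tori, assume that
$n\ge3$ or $m\le2$. Then every holomorphic map
$F\colon\cC^n(X)\to\cC^m(Y)$ is either orbit-like or of covering type.
It is of covering type if and only if it is non-abelian.
\end{Theorem}

\noindent We single out two special cases.

\begin{Corollary}
Let $X$ and $Y$ be tori.

$a)$ For every $n\ge2$, each holomorphic self-map of $\cC^n(X)$ is tame
or orbit-like.

$b)$ For $n\ge3$ and any $m$, the holomorphic maps $\cC^n(X)\to\cC^m(Y)$
that are not orbit-like are exactly the maps $Q\mapsto\pi^{-1}(Q+T(Q))$,
where $\pi\colon Y\to X$ is an isogeny of degree $m/n$ and
$T\colon\cC^n(X)\to X$ is holomorphic. If $X=Y$ has endomorphism ring $\Z$,
such maps exist if and only if $m=k^2n$ for an integer $k$.
\end{Corollary}

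\begin{Corollary}\label{cor:CS}
Let $X$ and $Y$ have genus at least $2$ and let $n\ge2$. Every non-constant
holomorphic map $\cC^n(X)\to\cC^m(Y)$ is $Q\mapsto\pi^{-1}(Q)$ for an
unbranched covering $\pi\colon Y\to X$.
\end{Corollary}

\noindent Corollary \ref{cor:CS} answers the question of Chen and Salter.
The value $n=1$ must be left out, as any map $X\to Y$ of degree greater
than $1$ shows.

Our second theorem shows that the exception made in Theorem \ref{thm:main}
is necessary. Call a holomorphic map between configuration spaces of tori
{\em affine} if, locally and in flat coordinates, the differences between
the points of $F(Q)$ are affine functions of the points of $Q$.
Orbit-like maps and maps of covering type are affine.

\begin{Theorem}\label{thm:pairs}
$a)$ For every torus $X$ there is an affine map $\cC^2(X)\to\cC^6(X)$ that
is neither orbit-like nor of covering type.

$b)$ If the $j$-invariant of the torus $X$ is transcendental, then for every
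torus $Y$ and every $m$ all holomorphic maps $\cC^2(X)\to\cC^m(Y)$ are affine.

$c)$ For a dense set of values of $j(X)$ there are a torus $Y$ and a
holomorphic map $\cC^2(X)\to\cC^6(Y)$ that is not affine.
\end{Theorem}

\noindent We do not give a complete list of maps in this exceptional case.

\subsection{Plan of the proof of Theorem \ref{thm:main}}
The classifications for non-ordered spaces quoted above begin with a study of
homomorphisms between braid groups. We work instead with the points of
$F(Q)$ as multivalued functions of the points $x_1,\dots,x_n$ of $Q$.
The main task is to show that they do not ramify along $x_1=x_2$.

Let $n\ge3$. To two points of $F(Q)$ we attach two rational numbers: the
order $r$ of their difference when two points of $Q$ collide, and its
order $w$ when three points collide. Moving a third point over the compact
surface $X$, we find that $w\le r$ on average over the pairs with a given
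$r>0$. The leading terms at a triple collision form a homogeneous family of
plane configurations, and a Milnor--Wood type inequality for this family
gives estimates in the opposite direction. The two are compatible only
if the leading terms are distinct linear forms, which excludes ramification.
For $n=2$ a different argument is needed: in the essential case, a ramified
branch produces a holomorphic affine connection on a surface of genus at
least $2$, which is impossible.

Homogeneous families are treated in Section \ref{sec:hom} and ramification in
Section \ref{sec:diag}. Section \ref{sec:maps} completes the proof of
Theorem \ref{thm:main}. That last step is close to the work on ordered
spaces in \cite{Feler,CS}; the use of differences as maps to a punctured
torus comes from \cite{Feler}. Theorem \ref{thm:pairs} is proved in
Section \ref{sec:pairs}.

\subsection{Notation and definitions}
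From now on $X$ and $Y$ are compact and connected, $Y$ has positive genus,
and $F\colon\cC^n(X)\to\cC^m(Y)$ is holomorphic. We put $N=m!$.
Every torus is given an origin and a flat coordinate. The symmetric group is
denoted by $\bS(n)$, the ordered configuration space by
$\cE^n(X)\subset X^n$, and the natural covering by
$p\colon\cE^n(X)\to\cC^n(X)$.

\begin{Definition}
Near any point of $\cE^n(X)$ we can write $F\circ p=\{f_1,\dots,f_m\}$ with
holomorphic maps $f_i$ into $Y$. These are the {\em branches} of $F$; their
germs form an $m$-sheeted covering of $\cE^n(X)$. We say that $F$ is
{\em unramified} if continuation along a small loop around the diagonal
$x_1=x_2$ fixes every branch. By symmetry, the same then holds for all the
diagonals $x_a=x_b$.
\end{Definition}

\noindent We shall use the following case of P.~Kiernan's extension theorem
\cite{K1,K2}.

\medskip
\noindent{\sc Claim A.} {\sl Let $R$ be a hyperbolic Riemann surface obtained
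from a compact one $\overline R$ by removing a finite, possibly empty, set.
If $D$ is a normal crossing divisor in a complex manifold $M$, then any
holomorphic map $M\setminus D\to R$ extends to a holomorphic map
$M\to\overline R$.}

\section{Braids and homogeneous families}\label{sec:hom}

\subsection{The twist number}
Let $B_k=\pi_1(\cC^k(\C))$, $k\ge2$, and let $\Delta^2\in B_k$ be the full
twist, that is, the rotation of a configuration through $2\pi$. The twist
number, or fractional Dehn twist coefficient, has the following properties.
They are due to A.~Malyutin \cite{Mal}; see also \cite[Section 2]{FH} and
\cite{Fel}.

\medskip
\noindent{\sc Claim B.} {\sl There is a conjugation invariant function
$\omega\colon B_k\to\R$ that vanishes on the subgroup $B_{k-1}$ and satisfies
$$
\omega(\Delta^2)=1,\qquad \omega(\beta^l)=l\,\omega(\beta),\qquad
|\omega(\alpha\beta)-\omega(\alpha)-\omega(\beta)|\le1
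$$
for all $\alpha,\beta\in B_k$ and $l\in\Z$.}
\medskip

\noindent Applying the inequality to high powers shows that $\omega$ is
additive on commuting elements. Call a braid {\em split} if its strands are
distributed among two or more disjoint discs and stay in them. A split braid
is a product of commuting braids, each conjugate into $B_{k-1}$, so
$\omega$ vanishes on it.

\subsection{Homogeneous families}
Put
\begin{gather*}
V=\{z\in\C^3\mid z_1+z_2+z_3=0\},\qquad
\delta=(z_1-z_2)(z_2-z_3)(z_3-z_1),\\
V^\circ=\{z\in V\mid\delta\ne0\},\qquad
v=z_3-z_1,\qquad u=\frac{z_2-z_1}{z_3-z_1}.
\end{gather*}
Thus $u,v$ are local coordinates on the blow-up of $V$ at the origin. The
exceptional curve is $v=0$ and the line $z_1=z_2$ is $u=0$.

\begin{Definition}
A {\em homogeneous family of weight} $w\in\mathbb Q$ is an $\bS(3)$-invariant
holomorphic map $G\colon V^\circ\to\cC^k(\C)$, $k\ge2$, with two properties.
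First, $G(e^\zeta z)=e^{w\zeta}G(z)$ for all $\zeta\in\C$. Second, for small
$u\ne0$ each branch of $G$ has the form $g=v^w\gamma(u)$, where $\gamma$ is a
convergent Puiseux series, possibly with finitely many negative exponents.
The least exponent in $\gamma$ is the {\em order} $\ord g$. We denote by
$\rho(G)$ the minimum of $\ord(g-g')$ over all pairs of distinct branches.
\end{Definition}

\begin{Lemma}\label{lm:twist}
A homogeneous family of weight $w$ satisfies $0\le w-3\rho(G)\le1$.
\end{Lemma}

\begin{proof}
Write $\rho=\rho(G)$. The product $\prod(g-g')$ over ordered pairs of
distinct branches is single-valued, symmetric, homogeneous of degree
$k(k-1)w$, and has no zeros in $V^\circ$. Along each of the three lines
$z_a=z_b$ it is meromorphic of the same order $l\ge k(k-1)\rho$. Hence it is a
constant multiple of $\delta^l$. So $k(k-1)w=3l$ and $w\ge3\rho$.

The group $\pi_1(V^\circ)$ is the pure braid group on three strands. It
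contains positive meridians $a_1,a_2,a_3$ of the three lines whose product is
the central element $c$ given by the loop $e^{\ii\theta}z$,
$0\le\theta\le2\pi$. Put $\omega'=\omega\circ G_*$, and let $M$ be a common
denominator of $w$ and of all exponents in the branches. Homogeneity gives
$G_*(c^M)=\Delta^{2Mw}$, so $\omega'(c)=w$.

The $M$-th power of a meridian of $z_1=z_2$ is freely homotopic to the loop
$v=1$, $u=\varepsilon e^{\ii\theta}$, $0\le\theta\le2\pi M$. Let
$\gamma_1,\dots,\gamma_k$ be the Puiseux series of the branches. The functions
$u^{-\rho}(\gamma_i-\gamma_1)$ are holomorphic in $u^{1/M}$, and their values
at $0$ are not all equal. For small $\varepsilon$ they therefore trace a
split braid. Multiplication by $u^\rho$ adds $M\rho$ full twists, and
translation by $\gamma_1$ does not change the conjugacy class. Thus
$\omega'$ equals $\rho$ on this meridian and, by symmetry, on each of
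$a_1,a_2,a_3$. Since $c$ is central,
$$
w-\rho=\omega'(ca_3^{-1})=\omega'(a_1a_2)\le2\rho+1.\qedhere
$$
\end{proof}

\begin{Lemma}\label{lm:weight}
Let $G$ be a homogeneous family of weight $w$.

$a)$ If $0<w<1$, then $0<\ord(g-g')<w$ for some branches $g,g'$.

$b)$ Suppose that $w=1$, that no branch has negative order, and that no
difference of branches has order in $(0,1)$. Then the branches are linear
forms on $V$, and the difference of any two of them is a multiple of some
$z_a-z_b$.
\end{Lemma}

\begin{proof}
$a)$ Write $w=d/q$ in lowest terms, so that $d\ge1$ and $q\ge2$. Taking
$\zeta\in2\pi\ii\Z$, we see that every set $G(z)$ is invariant under
multiplication by $\epsilon=e^{2\pi\ii/q}$. So $\epsilon g$ is a branch
whenever $g$ is. Distinct branches never meet, so each branch vanishes either
identically or nowhere. Let $\nu$ be the largest order of a non-zero branch.
It is the order of a difference $g-\epsilon g$. Now
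$$
H(z)=\{0\}\cup\{y^{-q}\mid y\in G(z),\ y\ne0\}
$$
is a homogeneous family of weight $-d$ with $\rho(H)=-q\nu$. By Lemma
\ref{lm:twist}, $0\le3q\nu-d\le1$. Therefore
$$
0<\frac w3\le\nu\le\frac{d+1}{3q}\le\frac{2w}3<w.
$$

$b)$ Let $g=v\gamma(u)$ be a branch. The series $\gamma$ has no exponent in
$(0,1)$, since the least such exponent would be the order of the difference
between $g$ and its continuation around $u=0$. Hence $\gamma$ and $d\gamma/du$
are bounded near $0$. The partial derivatives of $g$ with respect to the
linear coordinates $uv$ and $v$ are $d\gamma/du$ and $\gamma-u\,d\gamma/du$,
so they are bounded too. By symmetry the same is true near the other two
lines.

Thus the elementary symmetric functions of a given partial derivative of the
branches are bounded holomorphic functions on the thrice punctured sphere
$V^\circ/\C^*$. They are constant, so each $dg$ is constant and $g$ is linear.
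A difference of distinct branches is then a linear form without zeros in
$V^\circ$.
\end{proof}

\section{Branches near the diagonals}\label{sec:diag}

\noindent In this section we prove the following statement.

\begin{Proposition}\label{prop:unram}
Under the assumptions of Theorem {\rm\ref{thm:main}}, $F$ is unramified.
\end{Proposition}

\subsection{Local form of the branches}

\begin{Lemma}\label{lm:Liouville}
$a)$ A holomorphic map $\C\to\cC^k(Y)$ is constant if $Y$ has genus at
least $2$. If $Y$ is a torus, the differences of its branches are constant.

$b)$ If $X$ is a torus, $n=2$, and $F(Q+t)=F(Q)$ for all $Q$ and all $t\in X$,
then $F$ is orbit-like.
\end{Lemma}

\begin{proof}
A map from $\C$ lifts to $\cE^k(Y)$. Liouville's theorem applies to its
components or, when $Y$ is a torus, to their differences, which take values
in the hyperbolic surface $Y\setminus\{0\}$. This proves $(a)$. In $(b)$, the
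map $F$ factors through the quotient map
$\{x_1,x_2\}\mapsto\wp(x_1-x_2)\in\C$, and $(a)$ applies.
\end{proof}

Let $U\subset X^n$ be a product of coordinate discs, any two of which are
equal or disjoint. If $Y$ is a torus, the branches may have essential
singularities along the diagonals. We remove them as follows.

Let $s(Q)\in Y$ be the sum of the points of $F(Q)$. All positive half-twists
in $\pi_1(\cC^n(X))$ are conjugate. The small loops around the $n-1$ punctures
of $X\setminus\{x_2,\dots,x_n\}$ are squares of half-twists, and their sum is
homologous to zero. As $\pi_1(Y)\cong\Z^2$ is abelian and torsion free, $s_*$
kills half-twists. These generate the fundamental group of
$p(U\cap\cE^n(X))$, so on this set $s$ lifts to a holomorphic function
$\tilde s$. {\em In all local arguments we replace $F$ by $F-\tilde s/m$.}
This makes the sum of the branches zero. It affects neither their
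differences nor their monodromy.

\begin{Lemma}\label{lm:local}
Let $\Phi$ be a holomorphic map into $U$ from a polydisc with coordinates
$(u,v,\xi)$, and suppose that $\Phi(\{uv\ne0\})\subset\cE^n(X)$. The branches
of $F$, pulled back by $\Phi$, extend to holomorphic maps of
$(u^{1/N},v^{1/N},\xi)$ into $Y$. If two distinct branches agree at the
origin, then near the origin and in a local coordinate on $Y$
\begin{equation}\label{eq:rw}
f_i-f_j=u^{r_{ij}}v^{w_{ij}}\cdot\unit,
\end{equation}
where $r_{ij},w_{ij}\in\frac1N\Z$ are non-negative and not both zero.
If $\Phi(\{u\ne0\})\subset\cE^n(X)$, then no root of $v$ is needed and
$w_{ij}=0$.
\end{Lemma}

\noindent For branches with different values at the origin we put
$r_{ij}=w_{ij}=0$.

\begin{proof}
The branches become single-valued after extracting $N$-th roots. If $Y$ has
genus at least $2$, they extend by Claim A. If $Y$ is a torus, Claim A applies
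to the maps $f_i-f_j$ into $Y\setminus\{0\}$. Then $mf_i=\sum_j(f_i-f_j)$
extends, and so does its lift $f_i$ through the covering $y\mapsto my$.
Finally, a holomorphic germ whose zeros lie in coordinate hyperplanes is a
monomial times a unit. The last assertion follows in the same way.
\end{proof}

\subsection{Three or more points}
Let $n\ge3$. Choose distinct points $c,c_4,\dots,c_n\in X$ and put $x_a=c_a$
for $a\ge4$. Let $z_1,z_2,z_3$ be the coordinates of $x_1,x_2,x_3$ in a chart
centred at $c$. We apply Lemma \ref{lm:local} to the map
\begin{equation}\label{eq:chart}
z_1=\xi,\qquad z_2=\xi+uv,\qquad z_3=\xi+v.
\end{equation}
In this subsection $r_{ij}$ and $w_{ij}$ are the resulting exponents, and
sums run over ordered pairs $i\ne j$. Note that $r_{ij}>0$ means that $f_i$
and $f_j$ agree along $u=0$, so this relation is transitive.

\begin{Lemma}\label{lm:global}
For every $r>0$ we have $\displaystyle\sum_{r_{ij}=r}(w_{ij}-r)\le0$.
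\end{Lemma}

\begin{proof}
Put $z_1=0$ and $z_2=\tau^N$, and let $x_3$ run over
$C=X\setminus\{c,c_4,\dots,c_n\}$. By Lemma \ref{lm:local}, near each point of
$\{\tau=0\}\times C$ the branches are holomorphic in $(\tau,x_3)$. The ordered
pairs of germs with $f_i-f_j=\tau^{Nr}\cdot\unit$ form a finite covering of
$C$. Complete it to a compact, possibly disconnected, Riemann surface $\Sigma$
branched over $X$.

Over $C$, the common value of $f_i$ and $f_j$ at $\tau=0$ is a holomorphic map
$\varphi$ into $Y$, and
$$
\lambda=\lim_{\tau\to0}\tau^{-Nr}(f_i-f_j)
$$
is a holomorphic section of $L=\varphi^*TY$ without zeros. (If $Y$ is a torus,
we use the flat coordinate and let $L$ be the trivial bundle. Then $\varphi$,
which depends on the local normalization, is not needed.)

At $x_3=c_a$, apply Lemma \ref{lm:local} to the variables $z_2$ and
$x_3-c_a$. It shows that $\varphi$ extends holomorphically and that $\lambda$
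has no pole. At $x_3=c$, use \eqref{eq:chart} with $\xi=0$ and $u=\tau^N/v$.
Again $\varphi$ extends, and \eqref{eq:rw} gives
$\lambda=v^{w_{ij}-r}\cdot\unit$ on the sheet $(i,j)$. A point of $\Sigma$
over $c$ with ramification index $e$ accounts for $e$ sheets, and $\lambda$ has
order $e(w_{ij}-r)$ there. So the sum in the lemma is the total order of
$\lambda$ over $c$. It is at most $\deg L$, and $\deg L\le0$ because $Y$ has
positive genus.
\end{proof}

We now restrict $F$ to a neighbourhood of the origin in the plane $V$.

\begin{Lemma}\label{lm:clusters}
As $z\to0$ in $V^\circ$, the configuration $F(z)$ tends to a limit in the
symmetric power $\operatorname{Sym}^mY$. Two branches $f_i,f_j$ tend to the
same point if and only if $w_{ij}>0$. If $r_{ij}>0$, then $w_{ij}>0$.
\end{Lemma}

\begin{proof}
Let $P$ be the exceptional line of the blow-up of $V$, and let $P^\circ$ be
$P$ without the three points $z_a=z_b$. Lemma \ref{lm:local} applies at every
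point of $P$, so $F$ extends continuously to $P$ as a map into
$\operatorname{Sym}^mY$. It also shows that, locally on $P^\circ$, two limit
branches agree either identically or nowhere. Discarding repetitions, we get an
$\bS(3)$-invariant holomorphic map $P^\circ\to\cC^k(Y)$ for some $k$.

This map descends to $P^\circ/\bS(3)\cong\C$, so it is constant by Lemma
\ref{lm:Liouville}. (If $Y$ is a torus, the differences are constant and the
sum with multiplicities is zero.) Since $P$ is compact, the limit exists.
Finally, $f_i$ and $f_j$ agree at $u=v=0$ if and only if they agree at nearby
points of $P$, that is, if and only if $w_{ij}>0$.
\end{proof}

A {\em cluster} is the set $K$ of all indices $i$ for which $f_i$ tends to a
given point of $Y$, provided that there are at least two such indices. We fix a
local coordinate at that point and put $w_K=\min\{w_{ij}\mid i,j\in K\}>0$.

The product $\prod_{i\ne j\in K}(f_i-f_j)$ is single-valued, symmetric and
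bounded near $0\in V$, and it has no zeros in $V^\circ$. So it is a power of
$\delta$ times a unit. As $\delta=uv^3\cdot\unit$, we obtain
\begin{equation}\label{eq:disc}
\sum_{i,j\in K}w_{ij}=3\sum_{i,j\in K}r_{ij}.
\end{equation}

Let $b$ be the mean of the $f_i$, $i\in K$. The collection of orders along $P$
of the differences within $K$ is locally constant on $P^\circ$, hence
constant. Therefore the {\em leading terms}
$$
g_i(z)=\lim_{t\to0+}t^{-w_K}(f_i-b)(tz),\qquad i\in K,
$$
are defined as multivalued holomorphic functions on all of $V^\circ$, and two
of their germs agree either identically or nowhere. The distinct ones form a
homogeneous family $G_K$ of weight $w_K$. By \eqref{eq:rw}, no $g_i$ has
negative order, and
\begin{equation}\label{eq:leading}
g_i=g_j\ \text{ if }\ w_{ij}>w_K,\qquad
\ord(g_i-g_j)=r_{ij}\ \text{ if }\ w_{ij}=w_K.
\end{equation}

\begin{Lemma}\label{lm:atleast1}
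Every cluster has $w_K\ge1$, and no $r_{ij}$ lies in $(0,1)$.
\end{Lemma}

\begin{proof}
If there are no clusters, then all $r_{ij}=0$. Otherwise choose $K$ with the
least $w_K$. By Lemmas \ref{lm:global} and \ref{lm:clusters}, every positive
$r_{ij}$ is at least $w_K$. If $w_K<1$, then Lemma \ref{lm:weight}$(a)$ and
\eqref{eq:leading} give a pair with $0<r_{ij}<w_K$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{prop:unram}} for $n\ge3$]
For a cluster $K$ put
$$
e_K=\sum_{i,j\in K,\ r_{ij}>0}w_{ij}-\frac13\sum_{i,j\in K}w_{ij}.
$$
Summing Lemma \ref{lm:global} over $r$ and using \eqref{eq:disc}, we get
\begin{equation}\label{eq:excess}
\sum_K e_K\le0.
\end{equation}

Suppose that $w_K>1$. Then $\rho(G_K)>0$ by Lemma \ref{lm:twist}. So
$r_{ij}>0$ whenever $g_i\ne g_j$ and, by transitivity, for all pairs in $K$.
Thus $e_K>0$.

Suppose that $w_K=1$. By Lemmas \ref{lm:atleast1} and \ref{lm:weight}$(b)$, the
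leading terms form an $\bS(3)$-invariant set $\mathcal G$ of at least two linear
forms, whose differences are multiples of the forms $z_a-z_b$.
For $g\in\mathcal G$ put
$$
\mu(g)=\#\{i\in K\mid g_i=g\},\qquad W(g)=\sum_{g_i=g_j=g}w_{ij}.
$$
These numbers can be read off at any point of $P^\circ$ and do not depend on
the point. Hence $\mu$ and $W$ are $\bS(3)$-invariant. A pair with
$g_i\ne g_j$ has $w_{ij}=1$, and it has $r_{ij}>0$ exactly when $g_i-g_j$ is a
multiple of $z_1-z_2$. By invariance of $\mu$, this happens for one third of
such pairs. So their total contribution to $e_K$ is zero.

Call $g$ {\em $\{a,b\}$-linked} if $g-g'$ is a non-zero multiple of $z_a-z_b$
for some $g'\in\mathcal G$. Every $g$ is linked for at least two of the three
pairs $\{a,b\}$. Indeed, otherwise all differences in $\mathcal G$ would be
multiples of a single $z_a-z_b$, contrary to invariance. So the
$\{1,2\}$-linked forms carry at least two thirds of $\sum_gW(g)$. If $g$ is
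$\{1,2\}$-linked and $g_i=g_j=g$, then $r_{ij}>0$ by transitivity. Consequently
$$
e_K\ge\frac13\sum_{g\in\mathcal G}W(g)\ge0.
$$

Comparison with \eqref{eq:excess} shows that in every cluster $w_K=1$ and
$W=0$. That is, the $g_i$, $i\in K$, are pairwise distinct linear forms. Hence
every branch near $0\in V$ is determined by its limit point and, if it belongs
to a cluster, by its leading term. Continuation around $z_1=z_2$ changes
neither, so it fixes the branch.
\end{proof}

\subsection{Two points}

\begin{proof}[Proof of Proposition {\rm\ref{prop:unram}} for $n=2$]
A loop around the diagonal is a square in $\pi_1(\cC^2(X))$, so it acts
trivially on the branches if $m\le2$. We may therefore assume that $X$ and $Y$
are not both tori.

Choose local coordinates on $X$ and $Y$ and put $u=z_2-z_1$. By Lemma
\ref{lm:local}, a branch near the diagonal has an expansion
$$
f=\varphi(z_1)+\sum_{e>0}a_e(z_1)\,u^e,\qquad e\in\tfrac1N\Z.
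$$
Suppose that $f$ differs from its continuation $\hat f$ around $u=0$, and let
$r$ be the least non-integral exponent with $a_r\not\equiv0$. Then
$f-\hat f=(1-e^{2\pi\ii r})a_ru^r+\cdots$, so $a_r$ has no zeros by
\eqref{eq:rw}.

The cycles into which the local monodromy divides the branches form a finite
unbranched covering of the diagonal. Let $\Sigma\to X$ be the component that
contains the cycle of $f$. The number $r$ is constant on $\Sigma$, the
function $\varphi$ defines a holomorphic map $\Sigma\to Y$, and $a_r^N$ is a
nowhere vanishing section of $(\varphi^*TY)^N\otimes(T\Sigma)^{-Nr}$. As before,
$\varphi^*TY$ stands for the trivial bundle if $Y$ is a torus. Thus
\begin{equation}\label{eq:degree}
\deg\varphi^*TY=r\,\chi(\Sigma).
\end{equation}
If both sides vanish, then $X$ is a torus, and so $Y$ has genus at least $2$.
In that case $F$ is translation invariant by Lemma \ref{lm:Liouville}$(a)$ and
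constant by Lemma \ref{lm:Liouville}$(b)$, contrary to $f\ne\hat f$. Hence both
sides are non-zero, so $Y$ has genus at least $2$ and $\varphi$ is
non-constant. The Riemann--Hurwitz formula and \eqref{eq:degree} give
$r\le1$. As $r$ is not an integer, $r<1$, and $r$ is the least positive
exponent in $f$.

Consider the holomorphic function
$$
\Gamma=2a_{2r}/a_r^2.
$$
It is the same for all branches in a cycle. A change of coordinate on $X$
has the form $u=b\tilde u(1+O(\tilde u))$, with $b$ depending on $x_1$ only. It
multiplies $a_e$ by $b^e$ for all $e<r+1$. Since $2r<r+1$, it leaves
$\Gamma$ unchanged. Under a change of coordinate $\tilde y=h(y)$ on $Y$ we have
$$
\tilde a_r=h'a_r,\qquad\tilde a_{2r}=h'a_{2r}+\tfrac12h''a_r^2,
$$
with the derivatives of $h$ evaluated at $\varphi$. Hence
\begin{equation}\label{eq:connection}
h'\,\tilde\Gamma=\Gamma+h''/h'.
\end{equation}

So every chart $O\subset Y$ determines a holomorphic function $\Gamma$ on
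$\varphi^{-1}(O)$. Averaging over the fibres of $\varphi$, with multiplicities,
gives a holomorphic function $\Gamma_O$ on $O$, and these functions still obey
\eqref{eq:connection}. They define a holomorphic affine connection on $Y$,
which is classically impossible. Indeed, if $\psi\,dy$ is a non-zero
holomorphic $1$-form on $Y$, then the local forms $d\psi/\psi+\Gamma_O\,dy$
glue to a meromorphic form whose residues add up to $-\chi(Y)\ne0$.
\end{proof}

\section{Holomorphic mappings of configuration spaces}\label{sec:maps}

\subsection{Single-valued branches}
Let $F$ be as in Theorem \ref{thm:main}. The kernel of the surjection
$\pi_1(\cE^n(X))\to\pi_1(X)^n$ is normally generated by loops around the
diagonals. By Proposition \ref{prop:unram}, the monodromy of the branches
factors through $\pi_1(X)^n$. So there is a connected finite unbranched
covering $\kappa\colon S\to X$ such that all branches $f_1,\dots,f_m$ are
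single-valued on
$$
\widetilde\cE=\{t\in S^n\mid\kappa(t_a)\ne\kappa(t_b)\text{ for }a\ne b\}.
$$
If $Y$ has genus at least $2$, the $f_i$ extend holomorphically to $S^n$. If
$Y$ is a torus, the differences $f_i-f_j$ do. Indeed, Claim A gives the
extension outside an analytic set of codimension at least $2$. Near a point of
that set one lifts the map to the universal covering of $Y$ and applies
Hartogs' theorem.

\begin{Lemma}\label{lm:pi}
Let $\alpha,\beta\colon S\to Y$ be non-constant holomorphic maps such that
$\alpha(t)=\beta(t')$ implies $\kappa(t)=\kappa(t')$. Then there is an
unbranched holomorphic covering $\pi\colon Y\to X$ with
$\pi\circ\alpha=\pi\circ\beta=\kappa$.
\end{Lemma}

\begin{proof}
Both maps are surjective, so $\kappa$ takes a single value $\pi(y)$ on
$\alpha^{-1}(y)\cup\beta^{-1}(y)$. The map $\pi$ is continuous, and it is
holomorphic outside a finite set, hence everywhere. It has no critical points
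because $\pi\circ\alpha=\kappa$ has none.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Assume first that $F$ is not orbit-like. We show that it is of covering type.

\medskip
\noindent{\em Case 1: $Y$ has genus at least $2$.}
If $f_i$ depends on $t_a$, then it has positive degree in $t_a$ for all
values of the other variables. By de Franchis' theorem there are only finitely
many non-constant holomorphic maps $S\to Y$, so $f_i$ does not depend on the
other variables. Thus every branch is a function of at most one variable.

As $F$ is non-constant, some branch is $\alpha(t_a)$ with $\alpha$
non-constant. Then $\alpha(t)\in F(Q)$ whenever $\kappa(t)\in Q$, so all of
$\alpha(t_1),\dots,\alpha(t_n)$ are branches. They are distinct, hence never
meet on $\widetilde\cE$. Lemma \ref{lm:pi} with $\beta=\alpha$ gives a covering
$\pi$, and $\pi^{-1}(Q)=\alpha(\kappa^{-1}(Q))\subseteq F(Q)$.

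Conversely, write any branch as $\beta(t_b)$, where $\beta$ may be constant,
and take $a\ne b$. This branch never meets $\alpha(t_a)$ on $\widetilde\cE$.
Given $t_b$, choose $t_a$ with $\alpha(t_a)=\beta(t_b)$. Then necessarily
$\kappa(t_a)=\kappa(t_b)$, that is, $\pi(\beta(t_b))=\kappa(t_b)$. Hence
$F(Q)=\pi^{-1}(Q)$.

\medskip
\noindent{\em Case 2: $Y$ is a torus.}
Not all the differences $f_i-f_j$ are constant. Consider any non-constant one.
Its differential is a holomorphic $1$-form on $S^n$, so
$$
f_i-f_j=\sum_{a\in A}\alpha_a(t_a)
$$
for a non-empty set $A$ and non-constant maps $\alpha_a\colon S\to Y$. Its zero
set $Z$ is non-empty and is covered by the divisors
$D_{ab}=\{\kappa(t_a)=\kappa(t_b)\}$.

If $A\not\subseteq\{a,b\}$, then the projection of $Z$ to the variables
$(t_a,t_b)$ is open, because we can solve for a third variable by the open
mapping theorem. So $Z\cap D_{ab}$ is nowhere dense in $Z$. The same is true if
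$A$ is a proper subset of $\{a,b\}$, since one of $t_a,t_b$ is then free on
$Z$. Therefore $A=\{a,b\}$ for some $a\ne b$, and
$f_i-f_j=\alpha(t_a)-\beta(t_b)$ with $\alpha,\beta$ as in Lemma \ref{lm:pi}.
It follows that $X$ is a torus. The linear part of the covering given by the
lemma is an isogeny $\pi_{ij}\colon Y\to X$ with
\begin{equation}\label{eq:isogeny}
\pi_{ij}(f_i-f_j)=x_a-x_b.
\end{equation}

In flat coordinates, the forms $\ell_i=df_i-\frac1m\sum_jdf_j$ are thus
combinations of $dx_1,\dots,dx_n$ with constant coefficients of sum zero. The
set $\mathcal L$ of these forms is $\bS(n)$-invariant and has at least two
elements. Any two of its elements differ in exactly two coefficients. Put
$\epsilon_a=dx_a-\frac1n\sum_bdx_b$. We claim that
\begin{equation}\label{eq:L}
\mathcal L=\{c\epsilon_1,\dots,c\epsilon_n\}\quad\text{for some }c\ne0.
\end{equation}
This is clear if $n=m=2$. Let $n\ge3$ and $0\ne\ell\in\mathcal L$. The
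coefficients of $\ell$ do not take three different values, since a $3$-cycle
would change three of them. Nor do two values each occur at least twice, since
a double transposition would change four. So $\ell=c\epsilon_a$. Two different
multiples of $\epsilon_a$, including zero, differ in all $n\ge3$ coefficients.
Together with invariance, this proves \eqref{eq:L}.

Say that $f_i$ has {\em type} $a$ if $\ell_i=c\epsilon_a$. If $f_i$ and $f_j$
have types $a\ne b$, then the isogeny in \eqref{eq:isogeny} is induced by
$y\mapsto y/c$. It is thus independent of $i,j$; call it $\pi$. By
\eqref{eq:isogeny}, the point $\pi(f_i)-x_a$, where $a$ is the type of $f_i$, is
the same for all branches. So it is single-valued on $\cE^n(X)$. It is
symmetric, because a permutation of the variables permutes the types
accordingly. Hence it defines a holomorphic map $T\colon\cC^n(X)\to X$. The
set $F_a(x)$ of values of the branches of type $a$ is non-empty and lies in
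$\pi^{-1}(x_a+T)$.

It remains to see that $F_a(x)$ is the whole fibre. Branches of one type have
constant differences. Hence, by connectedness and symmetry, all the sets
$F_a(x)$ are translates of each other. Let $H\subset Y$ be their common
stabilizer under translations. Given $\eta\in\ker\pi$, choose a path $\eta(s)$
from $0$ to $\eta$ such that the loop $x_1+\pi(\eta(s))$ avoids
$x_2,\dots,x_n$. Move $x_1$ along this loop. The branches of type $2$ are
translated by some $\xi$, and those of type $1$ by $\xi+\eta$. Thus $\xi$ and
$\xi+\eta$ lie in $H$. So $\ker\pi\subseteq H$, and
$F(Q)=\pi^{-1}(Q+T(Q))$.

\medskip
\noindent{\em Abelian and non-abelian maps.}
A connected component of an orbit of $\Aut Y$ is a point or a torus, so
orbit-like maps are abelian.

A map of covering type is not orbit-like: orbits are compact, whereas points
of $F(Q)$ approach each other when points of $Q$ do. So it has a non-constant
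branch $\widetilde\cE\to R=Y$ in Case 1, or a non-constant difference
$\widetilde\cE\to R=Y\setminus\{0\}$ in Case 2. On a suitable coordinate curve
this is a non-constant morphism of algebraic curves. The image of
$\pi_1(\widetilde\cE)$ therefore has finite index in $\pi_1(R)$ and is
non-abelian. The map to $R$ factors through $\cE^m(Y)$, whose fundamental group
is a subgroup of $\pi_1(\cC^m(Y))$. Hence $F$ is non-abelian.
\hfill$\square$

\section{Pairs of points on a torus}\label{sec:pairs}

\noindent Here we prove the three parts of Theorem \ref{thm:pairs}.

\subsection{Midpoints}
Put
$$
F(\{x_1,x_2\})=\{x_1,x_2\}\cup\{y\in X\mid 2y=x_1+x_2\}.
$$
For $x_1\ne x_2$ these are six distinct points, and $F$ is affine. Three of
the points merge as $x_2\to x_1$. For an orbit-like map no points merge, and
for a map of covering type they merge only in pairs. This proves $(a)$.

\subsection{Tori with transcendental invariant}
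Suppose that $F\colon\cC^2(X)\to\cC^m(Y)$ is not affine. By Lemma
\ref{lm:Liouville}$(a)$, for each $Q$ the map $t\mapsto F(Q+t)$ sends $X$ into a
translation orbit, which is a torus isogenous to $Y$. By Lemma
\ref{lm:Liouville}$(b)$, not all these maps are constant. So there is an isogeny
$Y\to X$.

By Lemma \ref{lm:Liouville}$(a)$ again, differences of branches are locally
functions of $x_1-x_2$. Take a non-affine difference, extend it by Claim A, and
compose it with the isogeny. We obtain a compact connected Riemann surface
$\Sigma$ and holomorphic maps $\kappa,h\colon\Sigma\to X$ such that $\kappa$ is a
covering branched only over $0$ and the function $dh/d\kappa$ is non-constant.

Call a torus {\em special} if it admits such data. This property is algebraic,
so the set of $j$-invariants of special tori is preserved by all field
automorphisms of $\C$. A transcendental number has uncountably many conjugates.
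To prove $(b)$ it therefore suffices to show that there are only countably many
special tori. We use a Cauchy--Schwarz argument of a kind familiar from
Teichm\"uller dynamics (compare \cite{Forni}).

Regard $X$ as $\R^2/\Z^2$ with the holomorphic form $ds+\tau\,dt$,
$\operatorname{Im}\tau>0$. There are countably many possibilities for the
topological branched covering $\kappa$ together with the classes $A=h^*[ds]$ and
$B=h^*[dt]$ in $H^1(\Sigma,\Z)$. Suppose that two values $\tau_1\ne\tau_2$,
with maps $h_1,h_2$, give the same $\kappa$, $A$ and $B$. Write
$dh_k=\phi_k\,(ds+\tau_k\,dt)$; the class of this form is $A+\tau_kB$. Compute
the integrals of $dh_1\wedge dh_2$ and $dh_k\wedge\overline{dh_k}$ by the cup
product. This is legitimate, since the local uniformizers of the two complex
structures at a branch point are related by a bi-Lipschitz map. We get
$$
\int_\Sigma\phi_1\phi_2\,ds\,dt=\int_\Sigma|\phi_1|^2\,ds\,dt
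=\int_\Sigma|\phi_2|^2\,ds\,dt=A\cdot B.
$$
Hence $\int_\Sigma|\phi_1-\overline{\phi_2}|^2\,ds\,dt=0$. But at a general
point $\phi_1$ preserves orientation and $\overline{\phi_2}$ reverses it. This
contradiction shows that the discrete data determine $\tau$, which proves $(b)$.

\subsection{Non-affine maps}
Let $X=\C/(\Z+\tau\Z)$ and $X'=\C/(3\Z+\tau\Z)$. The isogeny $X'\to X$ has
degree $3$ and identifies the $2$-torsion subgroups; denote this group by $J$.
The isogeny induces a $J$-equivariant map of degree $3$ between the spheres
$X'/{\pm}$ and $X/{\pm}$. Its critical points are the four classes $[1+\eta]$,
$\eta\in J$, and its critical values are the classes $[\eta]$.

Let $Y$ be the double covering of $X'/{\pm}$ branched at the four critical
points. It is a torus. The composite map $h\colon Y\to X/{\pm}$ has degree $6$,
is branched only over the points $[\eta]$, and has a point of local degree $4$
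over each of them.

The non-zero elements of $J$ act on $X'/{\pm}$ by the three M\"obius
transformations that permute the critical points by double transpositions.
The translations of $Y$ of order $2$ induce the same transformations. So there
is an isomorphism $\iota$ from $J$ onto the $2$-torsion subgroup of $Y$ such
that $h(y+\iota(\eta))=\eta\cdot h(y)$.

Suppose that $\iota$ extends to an isogeny $\psi\colon X\to Y$. Put
$$
F(\{x_1,x_2\})=\psi(t)+h^{-1}([x_1-t]),\qquad\text{where }2t=x_1+x_2.
$$
By equivariance, the right side does not depend on the choice of $t$. It is
symmetric because $x_2-t=-(x_1-t)$. It consists of six distinct points because
$x_1-t\notin J$. Near the diagonal, four of its branches have differences of
order $(x_1-x_2)^{1/2}$. So $F$ is holomorphic and not affine.

It remains to find $\psi$ for a dense set of $\tau$. Near any $\tau_0$ we may
write $Y=\C/(\Z+\theta\Z)$, where $\theta=\theta(\tau)$ is holomorphic with
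values in the upper half-plane, and the matrix of $\iota$ in the given bases is
constant. Suppose that
$$
\tau=\gamma(\theta(\tau)),\qquad\gamma(\theta)=\frac{a\theta+b}{c\theta+d},
\qquad a,b,c,d\in\Z,\quad ad-bc>0.
$$
Then multiplication by $c\theta+d$ is an isogeny $X\to Y$. It extends $\iota$
when $a,b,c,d$ have certain prescribed parities. The transformations $\gamma$
with these parities are dense in $\mathrm{PSL}_2(\R)$, as one sees by rounding
the entries of a large multiple of a real matrix.

Choose $\gamma_0\in\mathrm{PSL}_2(\R)$ such that $\gamma_0\circ\theta$ fixes
$\tau_0$ and is not the identity. By Rouch\'e's theorem, any given neighbourhood
of $\tau_0$ contains a solution of $\tau=\gamma(\theta(\tau))$ once $\gamma$ is
close enough to $\gamma_0$. This proves $(c)$.
\hfill$\square$

\end{document}
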